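\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HR}{HR}

\title[Hard Lefschetz properties via Lagrange's identity]{Hard Lefschetz properties of complete intersections via Lagrange's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Xiao determined, in terms of numerical dimensions, which products of nef classes on a compact complex torus have the hard Lefschetz and Hodge-Riemann properties. We give a short, self-contained proof of their theorem. A version of Lagrange's identity writes the Hodge-Riemann form of a primitive class as a sum of Hodge-Riemann forms of primitive classes on subspaces of codimension one and two, so positivity follows by a direct induction. The proof uses no deformation, no limit and no Lefschetz decomposition, and it does not assume the classical Hodge-Riemann relations.
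\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All vector spaces and manifolds in this note are complex.

Let $X$ be a compact K\"ahler manifold of dimension $n$. Fix $p,q\geq 0$ with $m:=n-p-q\geq 0$, and classes $\Omega\in H^{m,m}(X,\mathbb{R})$ and $\eta\in H^{1,1}(X,\mathbb{R})$. Call $\Phi\in H^{p,q}(X,\mathbb{C})$ \emph{primitive} if $\Omega\cdot\eta\cdot\Phi=0$. Two parts of the K\"ahler package can be formulated for these data.
\begin{description}
\item[(HL)] The class $\Omega$ has the \emph{hard Lefschetz property} if multiplication by $\Omega$ maps $H^{p,q}(X,\mathbb{C})$ bijectively onto $H^{n-q,n-p}(X,\mathbb{C})$.
\item[(HR)] The pair $(\Omega,\eta)$ has the \emph{Hodge-Riemann property} if every primitive $\Phi\neq0$ satisfies
\[
Q(\Phi):=c_{p,q}\,\Omega\cdot\Phi\cdot\overline{\Phi}>0,\qquad c_{p,q}=\mathrm{i}^{q-p}(-1)^{(p+q)(p+q+1)/2}.
\]
\end{description}
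Both hold when $\eta$ is K\"ahler and $\Omega=\eta^m$. The usual way to reach other products $\Omega$ is indirect: one proves HL along a path ending at this classical case, and concludes that the signature of $Q$ cannot change.

\begin{ques}\label{ques}
Can the positivity of $Q(\Phi)$ be read off directly from the same statement in lower dimensions?
\end{ques}

\subsubsection*{Known results}
For products of K\"ahler classes on a torus, HR is due to Alexandrov \cite{Ale} in bidegree $(1,1)$ and to Timorin \cite{Tim} in general. Dinh and Nguy\^en \cite{DN} and Cattani \cite{Cat} treated arbitrary compact K\"ahler manifolds. Degenerate factors were allowed by Panov \cite{Pan} in bidegrees $(0,0)$ and $(1,1)$, in the language of mixed discriminants, and by Xiao \cite{Xia} in all bidegrees. The exact criterion on a torus, Theorem \ref{main} below, is the main theorem of Hu and Xiao \cite{HX}.

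Their proof follows Timorin's scheme. It derives HL in dimension $n$ from HR in dimension $n-1$ by two density arguments on spaces of hyperplanes. It then establishes a Lefschetz decomposition, and obtains HR in dimension $n$ by deforming to the classical case \cite[Lemmas 3.3--3.6]{HX}.

Later work has extended the criterion, with deeper tools. Hu, Shang and Xiao \cite{HSX} treat free line bundles. Li and Zheng \cite[Section 4]{LZ} treat Hodge-Lefschetz modules by a refined descent lemma. Hu \cite{Hu} treats Lefschetz modules by an approach relying on degenerations of Hodge structures. In another direction, Li \cite{Li} allows factors that are not semi-positive, using hyperplane restriction, deformation and descent.

\subsubsection*{Our results}
We answer Question \ref{ques} affirmatively on tori, and so obtain a direct proof of the theorem of Hu and Xiao. Write $[m]=\{1,\dots,m\}$ and $\alpha_I=\sum_{i\in I}\alpha_i$. For a nef class $\alpha$, let $\nd(\alpha)$ be the largest $k$ with $\alpha^k\neq0$.

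\begin{thrmx}[Hu-Xiao]\label{main}
Let $\alpha_1,\dots,\alpha_m$ be nef $(1,1)$ classes on a compact complex torus of dimension $n=m+p+q$, and put $\Omega=\alpha_1\cdots\alpha_m$. In bidegree $(p,q)$, these conditions are equivalent:
\begin{enumerate}
\item $\nd(\alpha_I)\geq|I|+p+q$ for every nonempty $I\subset[m]$;
\item $(\Omega,\eta)$ has the HR property for every nef $\eta$ with $\nd(\eta)\geq p+q$;
\item $(\Omega,\eta)$ has the HR property for some such $\eta$;
\item $\Omega$ has the HL property.
\end{enumerate}
\end{thrmx}

The substance is (1)$\Rightarrow$(2). We diagonalize $\alpha_m$, and let $H_a$ denote the coordinate hyperplanes. Given a primitive $\Phi$, we solve one linear system to find forms $\Phi_a$ and $u_a$ such that
\begin{equation}\label{eq intro}
Q(\Phi)=\sum_a Q_{H_a}(\Phi_a)+\sum_{a<b}Q_{H_a\cap H_b}(u_a-u_b),
\end{equation}
with $\Phi_a$ primitive on $H_a$ and $u_a-u_b$ primitive on $H_a\cap H_b$. Every term is nonnegative by induction. The same formula, applied to $\Phi=0$, is what makes the linear system solvable.

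Thus the induction carries only one statement, HR, and the forms $\alpha_i$ and $\eta$ are never moved. The density arguments, the Lefschetz decomposition and the deformation all disappear. Only linear algebra is assumed: the classical Hodge-Riemann relations on $\mathbb{C}^n$ and Timorin's theorem come out as special cases.

\begin{rmk}
The new ingredient is formula \eqref{eq intro} with its linear system (Lemmas \ref{identity}--\ref{solve}). The algebra behind it is Lagrange's identity for a weighted variance, with $(1,1)$ forms as weights.

Several other ideas are borrowed. Restriction to the hyperplanes that diagonalize one factor comes from \cite{Tim}. Lemma \ref{coordinates} combines the rank count of \cite{HX} with the choice of an orthonormal frame in general position, as in \cite{Xia,Li}. Proposition \ref{necessary} is the dimension count of \cite{HX}. Solving a linear equation to make a form locally primitive is analogous to the $dd^c$-method of \cite{DN}. In bidegree $(1,1)$, Shenfeld and van Handel \cite{SvH} had already replaced the deformation by a Bochner-type spectral argument.
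\end{rmk}

\subsection*{Organization}
Section \ref{sec pre} fixes notation and proves two facts about coordinate hyperplanes. Section \ref{sec hl} proves Theorem \ref{main}.

\section{Preliminaries}\label{sec pre}

Let $\Lambda^{p,q}=\Lambda^{p,q}(\mathbb{C}^n)$ be the space of constant $(p,q)$ forms; it is zero unless $0\leq p,q\leq n$. We omit the wedge sign, and abbreviate the form $\Phi\wedge\overline{\Phi}$ to $|\Phi|^2$. An $(n,n)$ form is identified with a number by means of the standard volume form.

The cohomology ring of a torus $\mathbb{C}^n/\Gamma$ is $\bigoplus\Lambda^{p,q}$. Under this identification the nef classes are the semi-positive $(1,1)$ forms, and $\nd$ is the rank $\rk$ of the associated Hermitian form. The kernel of a semi-positive form is its set of isotropic vectors. Hence, for semi-positive forms, $\ker(\alpha+\beta)=\ker\alpha\cap\ker\beta$, and restriction to a hyperplane lowers the rank by at most one.

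Given linear coordinates $z_1,\dots,z_n$, put
\[
\theta_a=\mathrm{i}\,dz_a\,d\overline{z}_a,\qquad H_a=\{z_a=0\}.
\]
The $\theta_a$ are real and commute with all forms. Multiplication by $\theta_a$ amounts to restriction to $H_a$. That is, $\theta_a\Psi=0$ if and only if $\Psi_{|H_a}=0$, and for $\Psi\in\Lambda^{n-1,n-1}$ the numbers $\theta_a\Psi$ and $\Psi_{|H_a}$ agree. The same goes for $\theta_a\theta_b$ and $H_a\cap H_b$ when $a\neq b$.

\begin{lem}\label{coordinates}
Let $\alpha$ be a semi-positive $(1,1)$ form of rank $r\geq1$, and let $\mathcal{B}$ be a finite set of semi-positive $(1,1)$ forms. There are coordinates in which $\alpha=\theta_1+\dots+\theta_r$ and
\[
\rk(\beta_{|H_a})\geq\min\{\rk\beta,\ \rk(\alpha+\beta)-1\}\qquad(\beta\in\mathcal{B},\ a\in[r]).
\]
\end{lem}

\begin{proof}
If $\ker\beta\subset\ker\alpha$, then $\rk\beta=\rk(\alpha+\beta)$ and the inequality holds on every hyperplane. For each other $\beta$, pick $v_\beta\in\ker\beta\setminus\ker\alpha$. The Hermitian space $(\mathbb{C}^n/\ker\alpha,\alpha)$ has an orthonormal basis in which no $v_\beta$ has a zero coordinate. Indeed, while the dimension is at least two, take a unit vector neither orthogonal nor parallel to any $v_\beta$, project to its orthogonal complement, and repeat. Let $z_1,\dots,z_r$ be the dual basis, and complete it to coordinates on $\mathbb{C}^n$. Then $\mathbb{C}^n=H_a\oplus\mathbb{C}v_\beta$, so $\rk(\beta_{|H_a})=\rk\beta$.
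\end{proof}

\begin{lem}\label{monomials}
Let $r\leq n$.
\begin{enumerate}
\item If $\Phi$ has degree less than $r$ and $\theta_a\Phi=0$ for all $a\in[r]$, then $\Phi=0$.
\item If $v_1,\dots,v_r$ have the same bidegree and $\theta_a\theta_b(v_a-v_b)=0$ for all $a,b$, then some $w$ of that bidegree satisfies $\theta_av_a=\theta_aw$ for all $a\in[r]$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that a monomial $dz_J\,d\overline{z}_K$ \emph{misses} $a$ if $a\notin J\cup K$. Then $\theta_a\Psi=0$ means that every monomial missing $a$ has coefficient zero in $\Psi$. A monomial of degree less than $r$ misses some $a\in[r]$, which gives (1). In (2), a monomial has the same coefficient in all those $v_a$ for which it misses $a$. Give it this coefficient in $w$, or zero if there is no such $a$.
\end{proof}

Finally, the definition of $c_{p,q}$ gives
\begin{equation}\label{eq signs}
c_{p-1,q-1}=-c_{p,q},\qquad c_{p-1,q}=-c_{p,q-1}=(-1)^{p+q}\,\mathrm{i}\,c_{p,q}.
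\end{equation}

\section{Hard Lefschetz and Hodge-Riemann properties}\label{sec hl}

In Theorem \ref{main}, the implication (2)$\Rightarrow$(3) is trivial. For (3)$\Rightarrow$(4), a class $\Phi$ killed by $\Omega$ is primitive and has $Q(\Phi)=0$, so it vanishes; and $\dim\Lambda^{p,q}=\dim\Lambda^{n-q,n-p}$. It remains to prove (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1). In terms of constant forms, these are Propositions \ref{sufficient} and \ref{necessary}.

\begin{prop}\label{sufficient}
Let $n=m+p+q$, and let $\alpha_1,\dots,\alpha_m,\eta$ be semi-positive $(1,1)$ forms on $\mathbb{C}^n$ such that
\begin{equation}\label{eq rank}
\rk\eta\geq p+q,\qquad \rk\alpha_I\geq|I|+p+q\quad(\emptyset\neq I\subset[m]).
\end{equation}
Put $\Omega=\alpha_1\cdots\alpha_m$. Then $Q(\Phi)=c_{p,q}\,\Omega\,|\Phi|^2>0$ for every nonzero $\Phi\in\Lambda^{p,q}$ with $\Omega\eta\Phi=0$.
\end{prop}

Call this statement, for all bidegrees, $\HR_n$. It is trivial for $n=0$. Let $n\geq1$, and assume it in all smaller dimensions.

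We first take $m\geq1$, leaving $m=0$ to Lemma \ref{middle}. Write
\[
\alpha=\alpha_m,\qquad \Omega'=\alpha_1\cdots\alpha_{m-1},\qquad r=\rk\alpha>p+q.
\]
Choose coordinates by Lemma \ref{coordinates}, with $\mathcal{B}$ consisting of $\eta$ and the $\alpha_I$ for $\emptyset\neq I\subset[m-1]$. From now on $a$ and $b$ range over $[r]$, so that $\alpha=\sum_a\theta_a$. The induction hypothesis applies in two places.
\begin{itemize}
\item On $H_a$, the forms $\alpha_1,\dots,\alpha_{m-1},\eta$ satisfy \eqref{eq rank} for bidegree $(p,q)$. This follows from Lemma \ref{coordinates}, because $\rk(\alpha+\eta)>p+q$ and $\rk(\alpha+\alpha_I)>|I|+p+q$.
\item On $H_a\cap H_b$, for $a\neq b$ and $p,q\geq1$, the forms $\alpha_1,\dots,\alpha_m,\eta$ satisfy \eqref{eq rank} for bidegree $(p-1,q-1)$, because ranks drop by at most two.
\end{itemize}

Let $E=(\Lambda^{p-1,q-1})^r$. If $p=0$ or $q=0$, then $E=0$ and all terms below that involve its elements vanish. For $u=(u_a)\in E$ define
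\[
\Delta_au=\sum_b\theta_b(u_a-u_b)=\alpha u_a-\sum_b\theta_bu_b\ \in\Lambda^{p,q}.
\]
This is a Laplacian on the complete graph with vertex weights $\theta_a$. It obeys Green's formula and Lagrange's identity.

\begin{lem}\label{identity}
For all $u,v\in E$ and $\Phi\in\Lambda^{p,q}$,
\begin{gather}
\sum_a\theta_a(\Delta_au)\,\overline{v_a}=\sum_{a<b}\theta_a\theta_b(u_a-u_b)\,\overline{(v_a-v_b)},\label{eq green}\\
\sum_a\theta_a|\Phi-\Delta_au|^2=\alpha|\Phi|^2+\alpha\sum_{a<b}\theta_a\theta_b|u_a-u_b|^2.\label{eq lagrange}
\end{gather}
\end{lem}

\begin{proof}
Grouping the terms indexed by $(a,b)$ and $(b,a)$ gives \eqref{eq green}, and also $\sum_a\theta_a\Delta_au=0$. By the latter, the cross terms on the left of \eqref{eq lagrange} cancel, leaving $\alpha|\Phi|^2+\sum_a\theta_a(\Delta_au)\overline{\Delta_au}$. For the same reason we may replace $\overline{\Delta_au}$ by $\alpha\overline{u_a}$, since their difference does not depend on $a$. Now apply \eqref{eq green} with $v=u$.
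\end{proof}

Call $u\in E$ a \emph{correction} of $\Phi\in\Lambda^{p,q}$ if each $\Phi_a:=\Phi-\Delta_au$ is primitive on $H_a$, that is,
\begin{equation}\label{eq correction}
\Omega'\eta\,\theta_a(\Phi-\Delta_au)=0\qquad\text{for all }a.
\end{equation}

\begin{lem}\label{positive}
If $\Phi$ has a correction $u$, then $Q(\Phi)\geq0$. If moreover $Q(\Phi)=0$, then $\Phi=0$ and $\theta_a\theta_b(u_a-u_b)=0$ for all $a,b$.
\end{lem}

\begin{proof}
Since $\Phi_b-\Phi_a=\alpha(u_a-u_b)$, equation \eqref{eq correction} gives
\[
\Omega\eta\,\theta_a\theta_b(u_a-u_b)=\Omega'\eta\,\theta_a\theta_b(\Phi_b-\Phi_a)=0.
\]
So $u_a-u_b$ is primitive on $H_a\cap H_b$. Multiplying \eqref{eq lagrange} by $c_{p,q}\Omega'$ and using $c_{p-1,q-1}=-c_{p,q}$, we obtain formula \eqref{eq intro}:
\[
Q(\Phi)=\sum_ac_{p,q}\,\Omega'\theta_a|\Phi_a|^2+\sum_{a<b}c_{p-1,q-1}\,\Omega\,\theta_a\theta_b|u_a-u_b|^2.
\]
By $\HR_{n-1}$ and $\HR_{n-2}$, every term is nonnegative, and $Q(\Phi)=0$ forces $\theta_a\Phi_a=0$ and $\theta_a\theta_b(u_a-u_b)=0$ for all $a,b$. In that case
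\[
\theta_a\Phi=\theta_a\Phi_a+\sum_b\theta_a\theta_b(u_a-u_b)=0
\]
for all $a$, and $\Phi=0$ by Lemma \ref{monomials}(1).
\end{proof}

\begin{lem}\label{solve}
Every $\Phi\in\Lambda^{p,q}$ with $\Omega\eta\Phi=0$ has a correction.
\end{lem}

\begin{proof}
Let $F=(\Lambda^{n-q+1,n-p+1})^r$. The pairing $\langle g,v\rangle=\sum_ag_a\overline{v_a}$ between $F$ and $E$ is perfect. The system \eqref{eq correction} reads $Lu=f$, where
\[
L:E\to F,\quad Lu=(\Omega'\eta\,\theta_a\Delta_au)_a,\qquad f=(\Omega'\eta\,\theta_a\Phi)_a\in F.
\]
Any $v\in\ker L$ is a correction of the zero form, so $\theta_a\theta_b(v_a-v_b)=0$ for all $a,b$ by Lemma \ref{positive}. This has two consequences.

First, $\langle Lu,v\rangle=0$ for all $u$, by \eqref{eq green}. Thus $\im L\subset(\ker L)^\perp$, and equality holds because both spaces have dimension $\dim E-\dim\ker L$.

Second, Lemma \ref{monomials}(2) provides $w$ with $\theta_av_a=\theta_aw$ for all $a$, so that
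\[
\langle f,v\rangle=\sum_a\Omega'\eta\,\theta_a\Phi\,\overline{w}=\Omega\eta\Phi\,\overline{w}=0.
\]
Hence $f\in(\ker L)^\perp=\im L$.
\end{proof}

Lemmas \ref{positive} and \ref{solve} prove $\HR_n$ for $m\geq1$. The remaining case is the classical relation in middle degree, which the induction also supplies.

\begin{lem}\label{middle}
The case $m=0$ of $\HR_n$ follows from $\HR_{n-1}$.
\end{lem}

\begin{proof}
Here $\Omega=1$ and $\rk\eta=p+q=n$. Choose coordinates with $\eta=\eta'+\theta_n$, where $\eta'=\theta_1+\dots+\theta_{n-1}$. Write
\[
\Phi=A+dz_n\,B+d\overline{z}_n\,C+\theta_nD,
\]
where $A,B,C,D$ are forms in $z_1,\dots,z_{n-1}$. The equation $\eta\Phi=0$ says that
\[
\eta'B=\eta'C=0,\qquad A=-\eta'D,\qquad (\eta')^2D=0.
\]
So on $H_n$ the forms $B$ and $C$ are primitive for the pair $(1,\eta')$, and $D$ is primitive for $(\eta',\eta')$. Only the terms containing both $dz_n$ and $d\overline{z}_n$ survive in $|\Phi|^2$, whence
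\[
|\Phi|^2=\theta_n\bigl((-1)^n\mathrm{i}\,|B|^2-(-1)^n\mathrm{i}\,|C|^2-2\eta'|D|^2\bigr).
\]
By \eqref{eq signs},
\[
Q(\Phi)=\theta_n\bigl(c_{p-1,q}|B|^2+c_{p,q-1}|C|^2+2c_{p-1,q-1}\,\eta'|D|^2\bigr).
\]
By $\HR_{n-1}$ this is positive unless $B=C=D=0$, in which case $\Phi=0$.
\end{proof}

Proposition \ref{sufficient} is proved. For the converse we reproduce the dimension count of \cite[Proposition 3.7]{HX}.

\begin{prop}\label{necessary}
Let $\alpha_1,\dots,\alpha_m$ be semi-positive $(1,1)$ forms on $\mathbb{C}^n$, where $n=m+p+q$. If $\rk\alpha_I<|I|+p+q$ for some nonempty $I\subset[m]$, then $\alpha_1\cdots\alpha_m$ kills a nonzero element of $\Lambda^{p,q}$.
\end{prop}

\begin{proof}
Put $s=|I|$ and $d=s+p+q-1$, so that $p+q\leq d<n$. Since $\ker\alpha_I\subset\ker\alpha_i$ for $i\in I$, in suitable coordinates these $\alpha_i$ involve only $z_1,\dots,z_d$. Their product then maps the nonzero subspace $\Lambda^{p,q}(\mathbb{C}^d)$ of $\Lambda^{p,q}$ to $\Lambda^{p+s,q+s}(\mathbb{C}^d)$. This map has a nonzero kernel, because
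\[
\binom{d}{p+s}\binom{d}{q+s}=\frac{pq}{(p+s)(q+s)}\binom{d}{p}\binom{d}{q}<\binom{d}{p}\binom{d}{q}.
\]
The full product $\alpha_1\cdots\alpha_m$ kills this kernel too.
\end{proof}

The proof of Theorem \ref{main} is complete.

\begin{rmk}
Here is the smallest case in which both sums in \eqref{eq intro} occur. Take $n=3$, $p=q=1$, $\alpha=\eta=\theta_1+\theta_2+\theta_3$, and $\Phi=\sum x_a\theta_a$ with real $x_a$ of sum zero. Then $u_a=-x_a/3$ is a correction; for instance, $\Phi_1$ restricts to $\frac13(x_2-x_3)(\theta_2-\theta_3)$ on $H_1$. Formula \eqref{eq intro} becomes
\[
\sum_ax_a^2=\frac29\sum_{a<b}(x_a-x_b)^2+\frac19\sum_{a<b}(x_a-x_b)^2.
\]
\end{rmk}

\end{document}
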